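# Jacobson's thermodynamic approach with spin in the heat flux: the field equations of non-Riemannian gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobson obtained Einstein's equations from the Clausius relation on local Rindler horizons. Extensions to spacetimes with torsion have not produced the field equation of the connection. Moreover, Martínez, Rodríguez-Ruiz and Rodríguez have argued that the method excludes the Einstein–Hilbert action and, in the presence of non metricity, conflicts with the Lanczos–Lovelock hypotheses. We take as heat the flux of the complete Noether current of the boost, spin included, and we measure equilibrium and surface gravity with the spacetime connection. The first law for rotating local horizons is then equivalent to a trace-free Einstein equation together with all 24 components of Cartan's equation. No entropy production is needed, and torsion, non metricity and hypermomentum are unrestricted. Without non metricity, the resulting theory is Einstein–Cartan gravity. With non metricity $Q$, the Lanczos–Lovelock hypotheses select exactly the Lagrangians $R-2W(Q)$, where $W$ contains no derivatives. The gravitational action is derived rather than assumed, and the horizon fluxes cannot detect $W$.

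## I. Introduction

How much of gravity can be learned from a horizon? If spacetime is Riemannian, the answer is essentially all of it. Jacobson [1] assigned to every local Rindler horizon the Unruh temperature and an entropy proportional to its area. He found that the Clausius relation and the conservation of energy-momentum imply Einstein's equations. The argument was later extended to higher-curvature theories [2,3].

A non-Riemannian theory is a harder test because it has two field equations. One is sourced by energy-momentum. The other governs the connection and is sourced by hypermomentum, that is, by spin, dilatation and shear [4,5]. Dey, Liberati and Pranzetti [6] treated the first equation of Einstein–Cartan (EC) theory, using a restriction on torsion and a torsion-dependent entropy production. De Lorenzo, De Paoli and Speziale [7] removed both ingredients but had to assume the second equation, Cartan's. They stated its thermodynamic derivation as an open problem. Dey and Majhi [8] developed the geometry of null hypersurfaces with torsion and interpreted projections of the EC equations, taking those equations as given.

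The closest work to ours is that of Martínez, Rodríguez-Ruiz and Rodríguez [9]. They define heat through an energy-momentum tensor alone, and they classify the terms with derivatives of the horizon generator as entropy production. For vanishing non metricity and the metric energy-momentum tensor, they obtain the Lagrangian $R-2\Lambda+T_\mu T^\mu$, where $T_\mu$ is the torsion vector. They find no action for the canonical tensor, or when non metricity is present. The canonical tensor with non metricity, and matter with dilatation, are left open.

Our starting point is that a boost is a Lorentz transformation, so its charge has an intrinsic part as well as an orbital one. The intrinsic part survives where the boost vector vanishes. It therefore enters the first law one order earlier than energy-momentum does, and the first law yields two equations. Under the hypotheses of Section III A we reach three conclusions.

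1. In any metric-affine spacetime, and for any hypermomentum, *the first law is equivalent to Cartan's equation together with a trace-free Einstein equation*. This answers the question of Ref. [7].
2. Without non metricity, *the first law selects EC theory uniquely*, up to the cosmological constant.
3. With non metricity, *the first law and the Lanczos–Lovelock hypotheses are compatible, and they select exactly the Lagrangians $R-2W(Q)$*.

As a byproduct we prove that the relation of Ref. [9], with the canonical tensor as its source, follows from no local action, even when non metricity is allowed. A change of prescription is therefore necessary.

Several of our tools are known. The Noether current is standard in metric-affine gravity [5,10], and the action of a vector field on frames is the one used for black hole entropy in Ref. [11]. The arrangement of horizon cuts comes from Ref. [3], and a nonzero expansion at the equilibrium point appears in Ref. [2].

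Section II collects the geometry and the matter currents. Section III derives the consequences of the first law and treats vanishing non metricity. Section IV treats the general case, and Section V concludes. The longer calculations are in the appendices. Spacetime is connected and four dimensional, with mostly positive signature, and all fields are smooth.

## II. Non-Riemannian Geometry

A circle marks Levi-Civita quantities. We write a general connection as

$$\nabla_\mu v^\nu=\mathring\nabla_\mu v^\nu+N_\mu{}^\nu{}_\rho v^\rho,\qquad N_{\mu\nu\rho}=K_{\mu\nu\rho}-\tfrac12Q_{\mu\nu\rho},\tag{1}$$

where $K_{\mu\nu\rho}=N_{\mu[\nu\rho]}$ and $Q_{\mu\nu\rho}=\nabla_\mu g_{\nu\rho}$. The tensors $K$ and $Q$ are independent, with 24 and 40 components. We set $K_\rho=K^\nu{}_{\nu\rho}$ and $Q_\rho=Q^\nu{}_{\nu\rho}$. When $Q=0$, $K$ is the contortion and $K_\rho=T_\rho$.

The Lorentz part of the connection is $\hat\nabla=\mathring\nabla+K$. It is metric compatible, and it equals $\nabla$ when $Q=0$.

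The Ricci tensor is

$$R_{\sigma\nu}=\mathring R_{\sigma\nu}+\mathring\nabla_\mu N_\nu{}^\mu{}_\sigma-\mathring\nabla_\nu N_\mu{}^\mu{}_\sigma+N_\mu{}^\mu{}_\rho N_\nu{}^\rho{}_\sigma-N_\nu{}^\mu{}_\rho N_\mu{}^\rho{}_\sigma .$$

The mixed $KQ$ terms cancel in its trace, which is

$$R=\mathring R-2\mathring\nabla_\mu K^\mu+U+\tfrac14\left(Q_\mu Q^\mu-Q_{\mu\nu\rho}Q^{\nu\mu\rho}\right),\qquad U\equiv K_{\mu\nu\rho}K^{\nu\mu\rho}-K_\mu K^\mu .\tag{2}$$

### A. Matter currents

Let $e^a$ be an orthonormal coframe and $\omega_{\mu ab}$ the full connection in that frame. The matter action $I_M$ is invariant under diffeomorphisms and local Lorentz transformations. When the matter equations hold,

$$\delta I_M=\int d^4x\sqrt{-g}\left(\Sigma^{\mu\nu}h_{\nu\mu}+\Delta^{\mu ab}\delta\omega_{\mu ab}\right),\qquad h_{\nu\mu}\equiv e_{a\nu}\,\delta e^a{}_\mu .\tag{3}$$

This defines the canonical energy-momentum tensor $\Sigma$ and the hypermomentum $\Delta$. The spin is $s^{\mu ab}=\Delta^{\mu[ab]}$. It carries the same information as the Belinfante tensor:

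$$B^{\rho\mu\nu}\equiv s^{\rho\mu\nu}-s^{\mu\rho\nu}-s^{\nu\rho\mu}=-B^{\mu\rho\nu},\qquad B^{[\rho|\mu|\nu]}=-s^{\mu\rho\nu}.\tag{4}$$

It is convenient to use $e^a$ and the frame components $N_{cab}$ as independent variables. Appendix A gives

$$\delta I_M=\int d^4x\sqrt{-g}\left(t^{\mu\nu}h_{\nu\mu}+\Delta\cdot\delta N\right),\qquad t^{\mu\nu}\equiv\Sigma^{\mu\nu}-\mathring\nabla_\rho B^{\rho\mu\nu}+\Delta^{\mu ab}N^\nu{}_{ab},\tag{5}$$

where a dot contracts all three indices. The invariances of $I_M$ imply

$$\mathring\nabla_\mu t^\mu{}_\nu=\Delta\cdot\mathring\nabla_\nu N,\qquad t^{\mu\nu}\zeta_{\nu\mu}+\Delta\cdot\delta_\zeta N=0 .\tag{6}$$

Here $\delta_\zeta$ is the Lorentz transformation with arbitrary antisymmetric parameter $\zeta$. No gravitational field equation has been used.

The Noether current of a vector field $\xi$ is

$$j^\mu[\xi]=\Sigma^{\mu\nu}\xi_\nu+\Delta^{\mu ab}\left(\mathring\nabla_{[b}\xi_{a]}+\xi^\nu N_{\nu ab}\right).\tag{7}$$

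It is conserved whenever $\xi$ preserves the metric and the connection (Appendix A). For a Lorentz generator in Minkowski space, it is the sum of the orbital and spin currents. Equations (4) and (5) turn it into

$$j^\mu[\xi]=t^{\mu\nu}\xi_\nu+\mathring\nabla_\rho\left(B^{\rho\mu\nu}\xi_\nu\right)-B^{\rho\mu\nu}\mathring\nabla_{(\rho}\xi_{\nu)} .\tag{8}$$

### B. Local horizons and the Raychaudhuri equation

Take a spacelike two-surface $\mathscr L$ through a point $\mathcal P$, with future null normals $l$ and $k$ such that $l\cdot k=-1$. The horizon $\mathscr H$ is the null hypersurface through $\mathscr L$ with normal $l$. Its generators are Levi-Civita geodesics whatever $N$ may be.

We write $l=\partial_\lambda$, with $\lambda$ affine and zero on $\mathscr L$. Normal coordinates $x^A$ on $\mathscr L$, centred at $\mathcal P$, are carried along the generators. The cuts of constant $\lambda$ have metric $q_{AB}$ and second null normal $k$. A vector written in place of an index denotes contraction, as in $K_{llk}=K_{\mu\nu\rho}l^\mu l^\nu k^\rho$.

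The two connections give two extrinsic curvatures,

$$\theta_{AB}=\mathring\nabla_Al_B=\theta_{BA},\qquad \hat\theta_{AB}=\hat\nabla_Al_B=\theta_{AB}+K_{ABl},\tag{9}$$

with traces $\Theta$ and $\hat\Theta$. The area density $a$ depends only on the metric. It obeys the usual Raychaudhuri equation,

$$\partial_\lambda a=\Theta a,\qquad \partial_\lambda^2a=\left(\Theta^2-\theta_{AB}\theta^{AB}-\mathring R_{ll}\right)a .\tag{10}$$

Following Ref. [3], we place the bifurcation surface $\mathscr B$ to the past of $\mathscr L$, at $\lambda=-u(x)$. We take $u=\epsilon\,u_0(|x|/r)$, with $u_0$ a nonnegative bump function. From now on, $\mathscr H$ denotes the compact region between $\mathscr B$ and $\mathscr L$. On it, the boost and the rotation about the boost axis are

$$\chi=\kappa(\lambda+u)\,l,\qquad \phi=x^1\partial_2-x^2\partial_1,$$

with $\kappa$ a positive constant. The field $\phi$ is tangent to both $\mathscr B$ and $\mathscr L$.

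We extend each field off $\mathscr H$ by imposing the transverse Killing equations $k^\mu\mathring\nabla_{(\mu}\xi_{\nu)}=0$ on $\mathscr H$. These four equations fix the four components of $k^\mu\mathring\nabla_\mu\xi_\nu$. Then

$$\mathring\nabla_{(\mu}\chi_{\nu)}=\kappa(\lambda+u)\,\theta_{\mu\nu}\quad\text{on }\mathscr H,\qquad \mathring\nabla_{(\mu}\phi_{\nu)}\big|_{\mathcal P}=0,\tag{11}$$

where $\theta_{\mu\nu}$ has only the components $\theta_{AB}$.

For any antisymmetric tensor $Y$, Stokes' theorem reads

$$\int_{\mathscr H}l_\mu\mathring\nabla_\rho Y^{\rho\mu}\,d\lambda\,d\mathcal A=\Big[\int Y_{lk}\,d\mathcal A\Big]_{\mathscr B}^{\mathscr L}.\tag{12}$$

On each boundary, $k$ is the second null normal of that cut. On $\mathscr B$ it is $k-(\partial^Au)\partial_A+O(\epsilon^2)$.

## III. Jacobson's Thermodynamic Approach with Spin

### A. The hypotheses

We keep Jacobson's entropy and evaluate the other ingredients with the spacetime connection.

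**Entropy.** It is proportional to area, so $dS=\eta\,\Theta\,d\lambda\,d\mathcal A$. We define $G=1/(4\hbar\eta)$.

**Energy.** The energy associated with $\xi$ that crosses the horizon is $\delta E[\xi]=\int_{\mathscr H}l_\mu j^\mu[\xi]\,d\lambda\,d\mathcal A$. The heat is $\delta E[\chi]$.

**Temperature and angular momentum.** They are given by the usual formulas, with $\hat\nabla$ as the derivative:

$$T_U=\frac{\hbar\hat\kappa}{2\pi},\qquad \hat\kappa\equiv-k_\nu l^\mu\hat\nabla_\mu\chi^\nu=\kappa\left[1+(\lambda+u)K_{llk}\right],\tag{13}$$

$$J=\frac1{8\pi G}\int k_\nu\phi^\mu\hat\nabla_\mu l^\nu\,d\mathcal A .\tag{14}$$

Thus $\hat\kappa$ is the rate at which $\chi$ boosts the null frame relative to a parallel-transported one; compare Ref. [12]. The integrand of $J$ is Damour's momentum density [13], whose version with torsion appears in Ref. [8].

**Equilibrium.** The horizon is in equilibrium at $\mathcal P$ if the expansion and shear measured by the connection vanish there:

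$$\hat\theta_{(AB)}\big|_{\mathcal P}=0 .\tag{15}$$

Such a horizon exists for every $\mathcal P$, $l$ and $k$. Indeed, let $e_A$ be an orthonormal basis orthogonal to $l$ and $k$. In Riemann normal coordinates, the surface $x^Ae_A+\frac12c_{AB}x^Ax^Bk$ has $\theta_{AB}|_{\mathcal P}=c_{AB}$, and we choose $c_{AB}=-K_{(AB)l}$.

**First law.** For every equilibrium horizon and every constant angular velocity $\Omega$,

$$\delta E[\chi-\Omega\phi]=\int_{\mathscr H}T_U\,dS+\Omega\,\delta J,\qquad \delta J\equiv J_{\mathscr L}-J_{\mathscr B}.\tag{16}$$

As in Ref. [1], this is a statement about small processes. We expand the difference between the two sides in $\epsilon$, divide each coefficient by $r^2$, and let $r\to0$. The $\Omega$-independent part is the Clausius relation, and it must hold through Jacobson's order, $\epsilon^2$. The work part, proportional to $\Omega$, must hold at its lowest order, $\epsilon$.

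For $N=\Delta=0$, these hypotheses reduce to Jacobson's in the arrangement of Ref. [3]. The work part is then automatic, as Eq. (22) will show.

### B. The Clausius relation

Equations (8), (11) and (12), with $\chi=0$ on $\mathscr B$, give the heat exactly:

$$\frac{\delta E[\chi]}\kappa=\int_{\mathscr L}u\,B_{lkl}\,d\mathcal A+\int_{\mathscr H}(\lambda+u)\left(t_{ll}-B_{AlB}\theta^{AB}\right)d\lambda\,d\mathcal A .\tag{17}$$

The first term is of order $\epsilon$. Requiring $\Theta|_{\mathcal P}=0$, instead of Eq. (15), would therefore impose the constraint $B_{lkl}=0$ on matter.

For the entropy, we use

$$\int_{-u}^0\partial_\lambda a\,d\lambda=u\,\partial_\lambda a\big|_0-\int_{-u}^0(\lambda+u)\,\partial_\lambda^2a\,d\lambda$$

together with Eqs. (10) and (13). The result is

$$\frac{8\pi G}\kappa\int T_U\,dS=\int_{\mathscr L}u\,\Theta\,d\mathcal A+\int_{\mathscr H}(\lambda+u)\left(\mathring R_{ll}+\theta_{AB}\theta^{AB}-\Theta^2+\Theta K_{llk}\right)d\lambda\,d\mathcal A .\tag{18}$$

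To compare the two expressions, define

$$Z_{\rho\mu\nu}\equiv K_{\nu\rho\mu}+g_{\mu\nu}K_\rho-g_{\rho\nu}K_\mu-8\pi G\,B_{\rho\mu\nu}=-Z_{\mu\rho\nu}.\tag{19}$$

Since $K_l=K^A{}_{Al}+K_{llk}$, its components satisfy

$$8\pi G\,B_{lkl}=-K^A{}_{Al}-Z_{lkl},$$

$$8\pi G\,B_{AlB}=K_{BAl}-q_{AB}\left(K^C{}_{Cl}+K_{llk}\right)-Z_{AlB}.$$

We insert these in Eq. (17) and subtract $8\pi G$ times that equation from Eq. (18). The terms $\Theta K_{llk}$ cancel, and the other explicit terms in $K$ complete $\theta$ to $\hat\theta$:

$$\boxed{\begin{aligned}\frac{8\pi G}\kappa\Big(\int T_U\,dS-\delta E[\chi]\Big)={}&\int_{\mathscr L}u\left(\hat\Theta+Z_{lkl}\right)d\mathcal A\\&+\int_{\mathscr H}(\lambda+u)\Big[\mathring R_{ll}-8\pi G\,t_{ll}\\&\qquad+\theta^{AB}\left(\hat\theta_{AB}-q_{AB}\hat\Theta-Z_{AlB}\right)\Big]d\lambda\,d\mathcal A .\end{aligned}}\tag{20}$$

This identity is exact and holds in every metric-affine geometry.

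At an equilibrium point, order $\epsilon$ of the Clausius relation says that $Z_{lkl}=0$. For fixed $l$, the admissible vectors $k$ span the tangent space. Hence $Z_{\rho\mu\nu}l^\rho l^\nu=0$ for every null $l$.

A symmetric tensor that vanishes on the null cone is proportional to the metric, so $Z_{(\rho|\mu|\nu)}=z_\mu g_{\rho\nu}$ for some $z$. Contracting with $v^\rho v^\mu v^\nu$ gives $(z\cdot v)\,v^2=0$ for all $v$, and thus $z=0$. Therefore *$Z$ is totally antisymmetric*.

It follows that $\theta^{AB}Z_{AlB}=0$. Order $\epsilon^2$ then says that $\mathring R_{ll}=8\pi G\,t_{ll}$ for every null $l$. Equivalently, for some scalar $F$,

$$\boxed{\mathring G_{\mu\nu}+Fg_{\mu\nu}=8\pi G\,t_{(\mu\nu)},}\tag{21}$$

where $\mathring G_{\mu\nu}$ is the Einstein tensor of the metric. Conversely, Eq. (21) and the total antisymmetry of $Z$ make both orders of Eq. (20) vanish at every equilibrium point.

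### C. The work term

The part of Eq. (16) proportional to $\Omega$ is $\delta E[\phi]+\delta J=0$.

The first and third terms of Eq. (8) vanish at $\mathcal P$ when $\xi=\phi$. Their integrals are therefore $O(\epsilon r^3)$ at first order in $\epsilon$. Since $\phi$ is tangent to both cuts, Eq. (19) gives $8\pi G\,B_{lk\phi}=K_{\phi lk}-Z_{lk\phi}$ on each of them. The term $K_{\phi lk}$ cancels the term $K_{\phi kl}$ in $J$, leaving

$$8\pi G\left(\delta E[\phi]+\delta J\right)=\Big[\int k^\nu\phi^\mu\left(\mathring\nabla_\mu l_\nu-Z_{l\nu\mu}\right)d\mathcal A\Big]_{\mathscr B}^{\mathscr L}+O(\epsilon r^3)+O(\epsilon^2).$$

The two boundary integrals differ through the displacement of the cut and through the tilt of $k$. The displacement contributes $O(\epsilon r^3)$, because $\phi=O(r)$. The tilt contributes

$$\int(\theta_{AB}-Z_{lAB})(\partial^Au)\,\phi^B\,d\mathcal A .$$

We integrate by parts. At $\mathcal P$ the tensor $\partial^A\phi^B$ is antisymmetric, so $\theta_{AB}$ drops out:

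$$8\pi G\left(\delta E[\phi]+\delta J\right)=\left(Z_{l12}-Z_{l21}\right)\big|_{\mathcal P}\int u\,d\mathcal A+O(\epsilon r^3)+O(\epsilon^2).\tag{22}$$

A totally antisymmetric $Z$ is dual to a vector $y$, and $Z_{l12}=\pm\,y\cdot l$. The work part thus holds for all $l$ if and only if $Z=0$. By Eq. (4), $Z=0$ is equivalent to

$$\boxed{K^{\rho\mu\nu}-K^{\nu\mu\rho}-g^{\mu\rho}K^\nu+g^{\mu\nu}K^\rho=\frac{\partial U}{\partial K_{\mu\rho\nu}}=-16\pi G\,s^{\mu\rho\nu}.}\tag{23}$$

This is Cartan's equation. The function $U$ that has emerged is the one contained in the Ricci scalar (2).

We have proved our first result. *In any metric-affine spacetime, and for arbitrary hypermomentum, the first law (16) holds on all equilibrium horizons if and only if Eqs. (21) and (23) hold.* The Clausius relation alone gives Eq. (21) and 20 components of Eq. (23). The work term gives the four axial components.

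Two features of the hypotheses are required for consistency with general torsion. A constant temperature would add $(K_l-K_{llk})K_{llk}$ to the condition at order $\epsilon^2$. A different normalization of $J$ would add a multiple of $K_{12l}-K_{21l}$ to Eq. (22). Now apply the null rotation

$$e_A\to e_A+c_Al,\qquad k\to k+c^Ae_A+\tfrac12c^2l .$$

It shifts $K_{llk}$ by $c^AK_{llA}$ and $K_{12l}-K_{21l}$ by $c_2K_{ll1}-c_1K_{ll2}$, while the other terms in the two conditions are unchanged. Either modification would therefore force $K_{llA}=0$ for every null $l$.

### D. Spacetime with vanishing non metricity

Suppose that the connection is metric compatible, so that $N=K$ and $\Delta=s$. The function $U$ is Lorentz invariant. Equation (23) and the second identity (6) then show that $t$ is symmetric. The first identity becomes

$$8\pi G\,\mathring\nabla_\mu t^\mu{}_\nu=-\tfrac12\partial_\nu U .$$

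The divergence of Eq. (21) now gives $F=\Lambda-\frac12U$, with $\Lambda$ constant.

At fixed $K_{cab}$, the function $U$ does not depend on the coframe. By Eq. (5), Eqs. (21) and (23) are therefore exactly the Euler–Lagrange equations of

$$\frac1{16\pi G}\int d^4x\sqrt{-g}\,(\mathring R+U-2\Lambda)+I_M .$$

By Eq. (2), this differs only by a boundary term from

$$\boxed{I=\frac1{16\pi G}\int d^4x\sqrt{-g}\,(R-2\Lambda)+I_M .}\tag{24}$$

This is our second result. *When non metricity vanishes, the first law is equivalent to the complete EC field equations with some cosmological constant.* As in Jacobson's argument, the only further input is the conservation laws of matter.

## IV. The Field Equations in a General Non-Riemannian Spacetime

When $Q\neq0$, Eqs. (21) and (23) still hold. It remains to find $F$, the antisymmetric energy-momentum equation, and the equation sourced by dilatation and shear. We look for a complete system

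$$\mathcal G^{\mu\nu}=8\pi G\,t^{\mu\nu},\qquad \mathcal X^{cab}=8\pi G\,\Delta^{cab},$$

where $\mathcal G$ and $\mathcal X$ are covariantly constructed from $g$ and $N$. We impose the Lanczos–Lovelock hypotheses [14] in the following form.

**(i) Each term has at most two derivatives.** That is, $\mathcal G$ and $\mathcal X$ are linear combinations of $1$, $\mathring\nabla N$, $\mathring\nabla\mathring\nabla N$, $\mathring\nabla N\,\mathring\nabla N$ and the Levi-Civita curvature. The coefficients are arbitrary smooth functions of $N$.

**(ii) The conservation laws hold identically.** That is, Eqs. (6) hold for all $g$ and $N$ when $(t,\Delta)$ is replaced by $(\mathcal G,\mathcal X)$.

We do not assume a gravitational action. By Section III, agreement with the first law in every geometry means that

$$\mathcal G_{(\mu\nu)}=\mathring G_{\mu\nu}+Fg_{\mu\nu},\qquad \mathcal X^{c[ab]}=-\frac12\frac{\partial U}{\partial K_{cab}} .\tag{25}$$

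The first conservation law now reads $\partial_\nu F+\mathring\nabla^\mu\mathcal G_{[\mu\nu]}=\mathcal X\cdot\mathring\nabla_\nu N$. The double divergence of an antisymmetric tensor vanishes, so

$$\mathring\Box F=\mathring\nabla^\nu\left(\mathcal X\cdot\mathring\nabla_\nu N\right)\tag{26}$$

for all fields. Appendix B proves that the only solutions allowed by (i) are

$$F=F(N),\qquad \mathcal X=\frac{\partial F}{\partial N}.\tag{27}$$

Because $F$ is a scalar, $\mathcal X\cdot\delta_\zeta N=0$. The second conservation law then gives $\mathcal G_{[\mu\nu]}=0$. By Eq. (5), the whole system follows from the gravitational Lagrangian $(\mathring R-2F)/16\pi G$. Conservation laws thus force the existence of an action, as they do in the metric theorems of Refs. [14,15].

Finally, the second condition (25) says that $F+\frac12U$ is independent of $K$. Using Eq. (2) and absorbing its terms quadratic in $Q$, we obtain

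$$\boxed{I=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\big[R-2W(Q)\big]+I_M,}\tag{28}$$

where $W$ is a Lorentz-invariant function of $Q_{cab}$ and $W(0)=\Lambda$. Conversely, the field equations of any such action have the form (27) with symmetric $\mathcal G$, and they satisfy (i), (ii) and (25).

This is our third result. *A metric-affine theory satisfies the first law and hypotheses (i) and (ii) if and only if its field equations follow from an action of the form (28).* In particular, the gravitational side of the connection equation is algebraic in torsion and non metricity.

A constant $W$ gives the Einstein–Hilbert action. Its projective invariance requires the dilatation current to vanish [5]. A term $Q_{\mu\nu}{}^\nu Q^{\mu\rho}{}_\rho$ in $W$ breaks that invariance, so the family also accommodates dilatation.

The freedom in $W$ cannot be removed by a finer study of the same fluxes. Adding a scalar function of $Q$ to the matter Lagrangian leaves $B$ unchanged and shifts $t^{\mu\nu}$ by a multiple of $g^{\mu\nu}$. By Eq. (8), it changes no flux $l_\mu j^\mu[\xi]$ with $\xi$ tangent to the horizon.

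Nor can hypothesis (i) be dropped. Let $w_0,\dots,w_4$ be independent scalar invariants of $Q$. The term $\int w_0\,dw_1\wedge\dots\wedge dw_4$ does not depend on the coframe or on $K$. It respects (ii) and (25), but it adds four-derivative terms to $\mathcal X$.

### A. On the non-equilibrium contributions

Identity (20) also applies away from equilibrium. On any solution of the theories (28), it becomes

$$\int T_U\,dS-\delta E[\chi]=\frac\kappa{8\pi G}\left[\int_{\mathscr L}u\,\hat\Theta\,d\mathcal A+\int_{\mathscr H}(\lambda+u)\left(\sigma^{AB}\hat\sigma_{AB}-\tfrac12\Theta\hat\Theta\right)d\lambda\,d\mathcal A\right].\tag{29}$$

Here $\sigma$ and $\hat\sigma$ are the symmetric trace-free parts of $\theta$ and $\hat\theta$. The first term records the departure of the final cut from equilibrium. The second generalizes the Hartle–Hawking tidal heating [16] and Damour's bulk viscous term [13]. It has no definite sign in general.

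At fixed $g$ and $K$, non metricity does not enter Eq. (29). If the spin is totally antisymmetric, as for minimally coupled Dirac fields, then so is $K$. In that case $\hat\theta_{(AB)}=\theta_{AB}$, and Eq. (29) takes exactly its general-relativistic form.

### B. On the relation obtained without the spin flux

For $Q=0$, Appendix C reduces the relation of Ref. [9] to

$$8\pi G\,\mathcal T_{(\mu\nu)}=\mathring R_{\mu\nu}+K_{\rho\sigma\mu}K^{\sigma\rho}{}_\nu+fg_{\mu\nu},\tag{30}$$

where $\mathcal T$ is the chosen energy-momentum tensor and $f$ is arbitrary. The term quadratic in $K$ is not a change of area, because Eq. (10) does not contain $K$. It is balanced by part of what Ref. [9] classifies as entropy production.

For $\mathcal T=\Sigma$, Appendix C proves that Eq. (30) follows from no local action of any derivative order. The same holds for every extension to $Q\neq0$ that reduces to it at $Q=0$, including the one given in Ref. [9]. The obstruction reported there is therefore real, but it belongs to that prescription.

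The Lagrangian $R-2\Lambda+T_\mu T^\mu$ gives $8\pi G\,B_{\rho\mu\nu}=K_{\nu\rho\mu}$, and hence $Z_{lkl}=-T_l$. It violates the first law (16) wherever the torsion vector is nonzero.

## V. Conclusions

Once the heat includes the intrinsic part of the boost charge, horizon thermodynamics constrains the connection as well as the metric. The lowest order of the first law is Cartan's equation, and the next order is the trace-free Einstein equation. Together they give EC theory when the connection is metric compatible. For a general connection, the Lanczos–Lovelock hypotheses complete them to the family $R-2W(Q)$. This covers the canonical energy-momentum tensor, non metricity and dilatation, for which no action had been obtained in this approach.

Like Jacobson's theorem, these results rest on thermodynamic postulates. We have not derived the temperature (13) or the equilibrium condition (15) from a microscopic theory. The four axial components of Cartan's equation also require the horizon angular momentum (14). The equation for non metricity comes from the conservation laws and the bound on derivatives, and its potential $W$ must be fixed by information that horizon fluxes do not carry.

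## Appendix A: Variation of the matter action

Varying $de^a+\mathring\omega^a{}_b\wedge e^b=0$ gives

$$\delta\mathring\omega_{\mu ab}=\mathring\nabla_bh_{(a\mu)}-\mathring\nabla_ah_{(b\mu)}-\mathring\nabla_\mu h_{[ab]},$$

and hence $\Delta^{\mu ab}\delta\mathring\omega_{\mu ab}=B^{\rho\mu\nu}\mathring\nabla_\rho h_{\nu\mu}$. We insert $\omega_{\mu ab}=\mathring\omega_{\mu ab}+e^c{}_\mu N_{cab}$ in Eq. (3) and integrate by parts. This gives Eq. (5).

A diffeomorphism, combined with a suitable frame rotation, acts as $h_{\nu\mu}=\mathring\nabla_\mu\xi_\nu$ and $\delta N=\xi^\nu\mathring\nabla_\nu N$. A Lorentz transformation acts as $h_{\nu\mu}=\zeta_{\nu\mu}$ and

$$\delta_\zeta N_{cab}=\zeta_c{}^dN_{dab}+\zeta_a{}^dN_{cdb}+\zeta_b{}^dN_{cad}.$$

Setting $\delta I_M=0$ for compactly supported parameters gives Eqs. (6).

For a Killing vector of the metric, choose $\zeta_{\nu\mu}=\mathring\nabla_\mu\xi_\nu$. Equations (6) and (8) then yield

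$$\mathring\nabla_\mu j^\mu=\Delta\cdot\left(\xi^\nu\mathring\nabla_\nu N-\delta_\zeta N\right)=\Delta\cdot\mathcal L_\xi N .$$

This vanishes if $\xi$ also preserves the connection.

## Appendix B: Solution of the conservation identity

Following hypothesis (i), write

$$F=F_0+F_1+F_2+F_{11}+F_R .$$

The five parts are proportional to $1$, $\mathring\nabla N$, the symmetrized $\mathring\nabla\mathring\nabla N$, $\mathring\nabla N\,\mathring\nabla N$ and the curvature. Split $\mathcal X$ in the same way.

Replacing the fields $e^a{}_\mu(x)$, $N_{cab}(x)$ by $e^a{}_\mu(cx)$, $N_{cab}(cx)$ multiplies a term with $n$ derivatives by $c^n$. Equation (26) therefore holds separately for the parts of $(F,\mathcal X)$ with zero, one and two derivatives. The first five steps concern the last two of these sectors.

**Step 1.** Take a flat Cartesian coframe and $N=N_0+\alpha\,b\,e^{p\cdot x}$, with $N_0$, $b$ and $p$ arbitrary constants. The right side of Eq. (26) is $O(\alpha^2)$. At order $\alpha$, the left side is $p^2$ times $F_1$ or $F_2$. Hence $F_1=F_2=0$.

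**Step 2.** Keep the frame components $N=N_0$ constant, and perturb the coframe by $\alpha\,h\,e^{p\cdot x}$. Both $\mathring\nabla N$ and the curvature are $O(\alpha)$, so the right side is again $O(\alpha^2)$. Thus $F_R$ vanishes on the linearized curvature of every such perturbation. These curvatures span all algebraic curvature tensors, because the tensors $p_\mu p_\nu h_{(\rho\sigma)}$ span all second derivatives of a metric. Hence $F_R=0$.

**Step 3.** In flat space, take $N=N_0+\alpha\,b\,e^{p\cdot x}+\beta\,b'e^{p'\cdot x}$. At order $\alpha\beta$, the two-derivative sector reads

$$(p+p')^2\,\Phi=(p^2+p\cdot p')\,X(p')+(p'^2+p\cdot p')\,X'(p).$$

Here $\Phi$ comes from $F_{11}$ and is bilinear in $p$ and $p'$. The quadratic forms $X$ and $X'$ come from $b\cdot\mathcal X_2$ and $b'\cdot\mathcal X_2$. Separating the degrees in $p$ and $p'$ gives

$$p^2\Phi=(p\cdot p')X',\qquad p'^2\Phi=(p\cdot p')X,\qquad 2(p\cdot p')\Phi=p^2X+p'^2X' .$$

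Together these imply $[(p\cdot p')^2-p^2p'^2]\,\Phi=0$. Thus $\Phi=X=X'=0$ for all $b$ and $b'$, and $F_{11}=\mathcal X_2=0$.

**Step 4.** Now $F=F_0$. In an arbitrary metric, choose $N$ with $\mathring\nabla N=0$ at a point. There the two-derivative sector reduces to $\mathcal X_R\cdot\mathring\Box N=0$. Since $\mathring\Box N$ is arbitrary, $\mathcal X_R=0$.

**Step 5.** Let $\mathcal Y$ be $\mathcal X_1$ or $\mathcal X_{11}$. In flat space, $\partial^\nu(\mathcal Y\cdot\partial_\nu N)=0$. Fix an index $\mu$ and suppose that $\partial_\mu N=0$ at the origin. Adding $\frac12b\,(x^\mu)^2$ to $N$ changes this divergence at the origin by $\pm\mathcal Y\cdot b$. Hence $\mathcal Y$ vanishes whenever one of the four derivatives $\partial_\mu N$ does. Each monomial of $\mathcal Y$ involves at most two coordinate directions, so all its coefficients vanish.

**Step 6.** Only $F_0$ and $\mathcal X_0$ remain. At a point where $\mathring\nabla N=0$, Eq. (26) gives

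$$\left(\frac{\partial F_0}{\partial N}-\mathcal X_0\right)\cdot\mathring\Box N=0 .$$

Since $\mathring\Box N$ is arbitrary, Eq. (27) follows.

## Appendix C: Absence of an action for the relation of Ref. [9]

For $Q=0$, the relation in question is

$$8\pi G\,\mathcal T_{(\mu\nu)}=R_{(\mu\nu)}+(\nabla_\rho-T_\rho)T_{(\mu\nu)}{}^\rho+\nabla_{(\mu}T_{\nu)}+fg_{\mu\nu},$$

where the torsion tensor satisfies $T_{(\mu\nu)\rho}=K_{(\mu\nu)\rho}$. We contract with an arbitrary vector $v$ after differentiating:

$$\begin{aligned}R_{vv}&=\mathring R_{vv}-\mathring\nabla_\rho K_{vv}{}^\rho-\mathring\nabla_vK_v-K_\rho K_{vv}{}^\rho-K_{v\rho\sigma}K^{\rho\sigma}{}_v,\\(\nabla_\rho-T_\rho)T_{vv}{}^\rho&=\mathring\nabla_\rho K_{vv}{}^\rho+K_{v\rho\sigma}K^{\rho\sigma}{}_v+K_{\rho\sigma v}K^{\sigma\rho}{}_v,\\\nabla_vT_v&=\mathring\nabla_vK_v+K_\rho K_{vv}{}^\rho .\end{aligned}$$

The sum of these three lines gives Eq. (30).

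Now let $\mathcal T=\Sigma$. Suppose that the right side of Eq. (30) arises from varying a local action with respect to the coframe at fixed $\omega$. If the action also depends on non metricity, restrict it to antisymmetric $\omega_{\mu ab}$. Coframe variations preserve this restriction.

After subtracting the Einstein–Hilbert action of the metric, the variation for symmetric trace-free $h$ is a nonzero constant times

$$\int d^4x\sqrt{-g}\;h^{ab}K_{cda}K^{dc}{}_b .$$

Take $\omega$ constant and $e^a=\exp(wH)^a{}_b\,dx^b$. Here $H$ is constant, symmetric and trace free, and the function $w$ has compact support. Then $\mathcal E=H^{ab}K_{cda}K^{dc}{}_b$ must be an Euler–Lagrange expression for $w$. Second variations commute, so its linearization must be formally self-adjoint.

At $w=0$, Appendix A gives $\delta K_{cda}=H_{ac}\partial_d\delta w-H_{dc}\partial_a\delta w$, plus terms without derivatives. Therefore

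$$\delta\mathcal E=m\,\delta w-2H^{ab}H^{cd}K_{cdb}\,\partial_a\delta w,$$

with $m$ constant. Choose $H=\mathrm{diag}(0,1,-1,0)$ and $K_{112}=-K_{121}=1$, with all other components zero. The operator is then $m+2\partial_2$, which is not self-adjoint. No such action exists, whatever $f$ may be.
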